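\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{{\mathbb F}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Curves of small genus exceeding the Hurwitz bound]{The curves of genus less than $p(p-1)/2$ that exceed the Hurwitz bound in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\em 2020 Math. Subj. Class.}: Primary 14H37; Secondary 14G17, 14H30}

\begin{abstract}
Let $\cX$ be a curve of genus $g\geq 2$ in characteristic $p>0$. Roquette proved in 1970 that the Hurwitz bound $|\aut(\cX)|\leq 84(g-1)$ holds for $g<p-1$, with the single exception of $y^p-y=x^2$. We determine all the exceptions in the range $g<p(p-1)/2$. They are curves $y^p-y=x^d$, one hyperelliptic curve of genus $p(p-1)/2-1$, and two further curves which exist only when $p$ is a Mersenne prime. For $p\geq 23$ this is the largest range in which the list is finite, since infinitely many curves of genus $p(p-1)/2$ exceed the bound.
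\end{abstract}

\maketitle

\section{Introduction}\label{s1}

All curves in this paper are projective, non-singular and irreducible over an algebraically closed field $\K$ of characteristic $p>0$. Affine equations stand for their non-singular models. In characteristic zero a curve $\cX$ of genus $g\geq2$ satisfies the Hurwitz bound
$$
|\aut(\cX)|\leq 84(g-1).
$$
In characteristic $p$ the bound remains true for groups of order prime to $p$, but wild ramification makes it false in general. Roquette \cite{Ro} showed that for $g<p-1$ it fails only for the curve $y^p-y=x^2$. See Homma \cite{Ho} for the related classification of automorphisms of prime order at least $g+1$.

Outside Roquette's range, the known classifications require much more than $84(g-1)$ automorphisms, or impose further conditions on the curve. Stichtenoth \cite{St} and Henn \cite{He} found the curves with at least $16g^4$ and $8g^3$ automorphisms, respectively. Thresholds quadratic in $g$ are treated by Giulietti and Korchm\'aros \cite{GK} for even genus and by Tafazolian \cite{Ta} for $p$-rank zero. The result closest to ours is due to Bartoli, Montanucci and Torres \cite{BMT}. They proved that an $\F_{p^2}$-maximal curve exceeding the Hurwitz bound is a quotient of the Hermitian curve. Such a curve has $p$-rank zero and genus at most $p(p-1)/2$. For maximal curves over larger fields see Ma and Wang \cite{MW}.

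Here we solve the problem for all curves whose genus satisfies
\begin{equation}\label{range}
2\leq g<\frac{p(p-1)}{2},\qquad\text{that is,}\qquad 0<2g-2\leq p^2-p-4 .
\end{equation}
The answer involves two curves attached to a Mersenne prime $p=2^\kappa-1\geq7$. Let $\alpha$ generate $\F_{2^\kappa}^*$, let $\operatorname{Tr}$ be the trace from $\F_{2^\kappa}$ to $\F_2$, and put
$$
f_j(x)=\prod_{i\in\F_p,\ \operatorname{Tr}(\alpha^{i+j})=1}(x-i),\qquad j=1,\ldots,\kappa .
$$
Let $\cM_1$ and $\cM_2$ be the curves with function fields
$$
\K\big(x,\sqrt{f_1},\ldots,\sqrt{f_\kappa}\big)\quad\text{and}\quad
\K\big(x,\sqrt{f_1},\ldots,\sqrt{f_\kappa},\sqrt{x^p-x}\big).
$$
Up to isomorphism they do not depend on $\alpha$. Their genera are $p(p-3)/4$ and $(p^2-2p-1)/2$. For $p=7$, the curve $\cM_1$ is an analogue of Macbeath's curve of genus $7$ \cite{Mac}, with $\F_7$ in place of the seventh roots of unity.

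\begin{theorem}\label{main}
Let $\cX$ be a curve of genus $g$ with $2\leq g<p(p-1)/2$. Then $|\aut(\cX)|>84(g-1)$ if and only if $p\geq 5$ and $\cX$ is isomorphic to one of the following curves:
\begin{enumerate}
\item[\rm(1)] $y^p-y=x^d$ with $2\leq d\leq p-1$, where either $d\mid p+1$ or $dp(p-1)>42(p-1)(d-1)-84$;
\item[\rm(2)] $y^2=(x^p-x)^{p-1}+1$, with $p\geq 23$;
\item[\rm(3)] $\cM_1$ or $\cM_2$, with $p=2^\kappa-1$ and either $\kappa=3$ or $\kappa\geq31$.
\end{enumerate}
\end{theorem}

The inequality in (1) holds for every $d$ once $p\geq41$. For such $p$ there are thus exactly $p-1$ exceptions in the range \eqref{range}, and two more if $p$ is a Mersenne prime with $p\geq2^{31}-1$. For $p\geq23$ the list becomes infinite as soon as $g=p(p-1)/2$ is allowed; see Proposition \ref{sharp}.

As in \cite{BMT}, we first show that a Sylow $p$-subgroup has order $p$ and then go through the possible short orbits. No rational points can be counted in our setting. Instead, the Riemann--Hurwitz formula bounds the number of Sylow $p$-subgroups, and Proposition \ref{tail} deals with the group $PSL(2,p)$. The classification of finite simple groups is used through Lemma \ref{simple}.

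\section{Preliminary results}\label{s2}

Let $G\leq\aut(\cX)$ be finite with $p^2\nmid|G|$, and let $P$ be a point fixed by a subgroup $S\leq G$ of order $p$. The stabilizer is $G_P=S\rtimes C$, with $C$ cyclic of order $m$ prime to $p$. Let $d$ be the index of the last non-trivial lower ramification group at $P$. We use the following facts from \cite[Ch.~IV]{Se}.

The integer $d$ is prime to $p$, and the different exponent at $P$ is $pm-1+d(p-1)$. The group $C$ acts on $S$ through a group of order $r=m/\gcd(m,d)$. Hence $r\mid p-1$ and $m\mid d(p-1)$. The upper jump $\sigma=d/m$ does not change when $G$ and $\cX$ are divided by a normal subgroup of order prime to $p$. By transitivity of the different, if an intermediate cover of $\cX/G$ has ramification index $p$ below $P$, then its different exponent there is
\begin{equation}\label{subdiff}
(p-1)(1+\sigma).
\end{equation}
Finally, let $D$ be the sum of the numbers $d+1$ over the fixed points of $S$. Then
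\begin{equation}\label{RHS}
2g(\cX)=2p\,g(\cX/S)+(p-1)(D-2).
\end{equation}

An orbit is {\em short} if its stabilizers are non-trivial. A short orbit is {\em tame} if their order is prime to $p$, and {\em wild} otherwise.

\begin{theorem}[\cite{St}, {\cite[Thm.~11.56]{HKT}}]\label{orbits}
Let $g(\cX)\geq2$ and $G\leq\aut(\cX)$ with $|G|>84(g(\cX)-1)$. Then $\cX/G$ is rational, and the short orbits of $G$ are one of the following:
\begin{enumerate}
\item[\rm(a)] one wild orbit and two tame orbits with stabilizers of order $2$;
\item[\rm(b)] two wild orbits;
\item[\rm(c)] one wild orbit and at most one tame orbit.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Teil II]{St}}, see also \cite{LM}]\label{AS}
Let $\cX$ be the curve $y^p-y=f(x)$, where $f$ is a polynomial of degree $d$ prime to $p$, and suppose that $g(\cX)\geq2$. Then $\aut(\cX)$ fixes the point at infinity, unless $d\mid p+1$ and $\cX$ is isomorphic to $y^p-y=x^d$. In that case $|\aut(\cX)|=dp(p^2-1)$ if $d<p$, and $\cX$ is the Hermitian curve if $d=p+1$.
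\end{theorem}

The next lemma is proved for maximal curves in \cite{BMT}; see also \cite{AK}.

\begin{lemma}\label{sylow}
If $\cX$ satisfies \eqref{range}, then $p^2\nmid|\aut(\cX)|$.
\end{lemma}

\begin{proof}
Let $T\leq\aut(\cX)$ have order $p^2$. If $g(\cX/T)\geq2$, then $2g-2\geq2p^2$. If $g(\cX/T)=1$, then there is a branch point and $2g-2\geq2p(p-1)$. So $\cX/T$ is rational. The conductor-discriminant formula gives
$$
2g=\sum_{\chi\neq1}(c_\chi-2),
$$
where $c_\chi\geq2$ is the degree of the conductor of the character $\chi$ of $T$.

At each branch point at least $p^2-p$ characters are ramified, each with conductor exponent at least $2$. Two branch points therefore give $2g\geq4(p^2-p)-2(p^2-1)\geq p(p-1)$. If there is one branch point, the characters with $c_\chi\leq2$ form a subgroup, which is proper because $g>0$. Again $2g\geq p^2-p$, contrary to \eqref{range}.
\end{proof}

Let $\cZ$ be a curve and $\Gamma\leq\aut(\cZ)$ a finite group with $p^2\nmid|\Gamma|$. We call $(\cZ,\Gamma)$ a {\em two-point pair} if $\cZ/\Gamma$ is rational and $\Gamma$ has exactly one wild orbit $\Omega$ and at most one tame orbit. Let $d,m,r,\sigma$ be the invariants at a point of $\Omega$. Let $e$ be the order of the stabilizers in the tame orbit, with $e=1$ if there is none. The Riemann--Hurwitz formula reads
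\begin{equation}\label{rho}
2g(\cZ)-2=\rho\,|\Omega|,\qquad \rho=d(p-1)-1-\frac{pm}{e}.
\end{equation}
Write $\nu(\Gamma)$ for the number of Sylow $p$-subgroups of $\Gamma$. It divides $|\Omega|$, because the stabilizer of a point of $\Omega$ normalizes such a subgroup. If $N$ is a normal subgroup of order prime to $p$, then $(\cZ/N,\Gamma/N)$ is a two-point pair with the same $\sigma$, and its tame index divides $e$.

\begin{lemma}\label{num}
Let $p\geq5$, and let $(\cZ,\Gamma)$ be a two-point pair such that $\cZ$ satisfies \eqref{range}. Put $w=(p-1)(e\sigma-1)$.
\begin{enumerate}
\item[\rm(1)] The number $w$ is an integer divisible by $(p-1)/r$. We have $w\geq2$, $(d,w)\neq(1,2)$, and
$$
\rho=\rho(d,w):=\frac{d(p-1)(w-1)}{p-1+w}-1 .
$$
\item[\rm(2)] We have $\rho\geq\frac{p-4}{p+2}$ and $\rho\geq\frac{p}{r+1}-2$. If $r\mid\frac{p-1}{2}$, then $\rho\geq\frac{p-3}{p+1}$.
\item[\rm(3)] We have $\nu(\Gamma)\leq(p+2)(p^2-p-4)/(p-4)$. Moreover $|\Gamma|\leq2240$ if $p=5$, and $|\Gamma|<3p^4$ if $p\geq7$.
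\end{enumerate}
\end{lemma}

\begin{proof}
The denominator of $\sigma$ is $r$, which gives the divisibility. The formula follows from \eqref{rho} and $m/e=d(p-1)/(p-1+w)$. Since $\rho>0$, the rest of (1) follows.

The function $\rho(d,w)$ increases in both variables, and
$$
\rho(1,3)=\frac{p-4}{p+2}\ \leq\ \rho(2,2)=\frac{p-3}{p+1}\ \leq\ \rho(1,4),
\qquad \rho\Big(1,\frac{p-1}{r}\Big)=\frac{p}{r+1}-2 .
$$
This proves (2), and the bound on $\nu(\Gamma)$ follows from \eqref{rho}. Next,
$$
|\Gamma|=pm|\Omega|\leq p(p-1)(p^2-p-4)\,d/\rho .
$$
The quotient $d/\rho(d,w)$ decreases in both variables, so it is largest at $(1,3)$ or $(2,2)$. It is thus at most $7$ for $p=5$, and at most $2(p+1)/(p-3)$ for $p\geq7$. Since $p^2-p-4\leq\frac32p(p-3)$ for $p\geq7$, we obtain (3).
\end{proof}

\begin{lemma}\label{simple}
Let $L$ be a non-abelian finite simple group, and let $p\geq7$ be a prime divisor of $|L|$ with $|L|<3p^4$. Then $L$ is one of
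$$
PSL(2,q),\quad PSL(3,q),\quad PSU(3,q),\quad A_7,\quad Sz(8),\quad M_{11},\quad J_1 .
$$
\end{lemma}

\begin{proof}
We use the orders of the finite simple groups \cite{Atlas}. For $A_n$, the inequality $n!/2<3n^4$ gives $n\leq7$. Among the sporadic groups only $M_{11}$ and $J_1$ qualify. For ${}^2B_2(q)$ and ${}^2G_2(q)$ we have $p\leq(\sqrt q+1)^2$, and for ${}^2F_4(q)$ we have $p\leq(\sqrt q+1)^4$. Comparing with the orders leaves only $Sz(8)$ and ${}^2G_2(3)'\cong PSL(2,8)$.

Let $L$ be of any other Lie type over $\F_q$, different from $A_1$, $A_2$ and ${}^2A_2$. Let $\delta$ and $l$ be the dimension and rank of the ambient algebraic group, and put $l'=2\lfloor l/2\rfloor$. Then $|L|>q^\delta/(2z)$, where $z\leq q+1$ is the order of the centre of the simply connected form. Here we set aside $B_2(2)'\cong PSL(2,9)$ and $G_2(2)'\cong PSU(3,3)$.

The prime $p$ divides $q$ or a cyclotomic value $\Phi_j(q)$ with $\varphi(j)\leq l$. Since $\Phi_j(q)<2q^{\varphi(j)}$ and $\varphi(j)$ is $1$ or even, we get $p<2q^{l'}$. Hence $q^{\delta-4l'}<96z$. This leaves $A_3(2)\cong A_8$, ${}^2A_3(2)\cong B_2(3)$ and $B_2(q)$. For $B_2(q)$ with $q\geq3$ we have $p\leq(q^2+1)/z$, and so $|L|=q^4(q^2-1)(q^4-1)/z>3p^4$.
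\end{proof}

We now characterize $\cM_1$ and $\cM_2$. For the standard facts on coprime action used here, see \cite[Ch.~5 and 6]{Go}.

\begin{lemma}\label{mersenne}
Let $p\geq5$, let $\cX$ satisfy \eqref{range}, and let $S\leq\aut(\cX)$ be a group of order $p$ with a fixed point. Suppose that $S$ normalizes a subgroup $N\leq\aut(\cX)$ of order prime to $p$ with $|N:C_N(S)|=p+1$. Then $p$ is a Mersenne prime and $\cX$ is isomorphic to $\cM_1$ or $\cM_2$.
\end{lemma}

\begin{proof}
Let $Q$ be an $S$-invariant Sylow $2$-subgroup of $N$. Then $|Q:C_Q(S)|$ is the $2$-part of $p+1$. It also equals $\nu(QS)\equiv1\pmod p$. Hence $p+1=2^\kappa$, and $\kappa\geq 3$ is odd.

Put $V=[Q,S]$, so that $[V,S]=V$ and $|V:C_V(S)|=p+1$. The Frattini quotient $\bar V=V/\Phi(V)$ is non-trivial and has no non-zero $S$-fixed vector. So it has order $p+1$, it is irreducible, and $S$ centralizes $\Phi(V)$. The centralizer of $\Phi(V)$ is normal in $VS$ and contains $S$, so it contains $V$. The commutator is thus an $S$-invariant bilinear map $\bar V\times\bar V\to\Phi(V)$. It is trivial, because $-1$ is not a power of $2$ modulo $p$ and so $\bar V$ is not self-dual. Hence $V$ is abelian. Then $C_V(S)=1$, and $V=\bar V$ is elementary abelian of order $p+1$.

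Let $\cY=\cX/V$, and let $b$ be the number of branch points of $\cX\to\cY$. The inertia groups have order $2$, and none of them is normalized by $S$. So $S$ fixes no branch point and $p\mid b$. Since
$$
2g-2=(p+1)\big(2g(\cY)-2+b/2\big),
$$
condition \eqref{range} gives $2g(\cY)+b/2<p$. Applying \eqref{RHS} to $\cY$, we find two possibilities:
\begin{itemize}
\item $\cY$ is the $x$-line and $b=p$;
\item $\cY$ is the curve $y^2=x^p-x$ and $b=0$.
\end{itemize}
In both cases we may take $S$ to be generated by $x\mapsto x+1$. In the first case we may take the branch locus to be $\F_p$.

By Kummer theory, $\K(\cX)$ is obtained from $\K(\cY)$ by adjoining the square roots of the polynomials $\prod_{i\in\F_p}(x-i)^{c_i}$. Here $(c_i)$ runs over an irreducible $S$-submodule of the even weight vectors in $\F_2^{\,p}$. These submodules are the spaces $\{(\operatorname{Tr}(\beta\alpha^i))_i:\beta\in\F_{2^\kappa}\}$, where $\alpha$ generates $\F_{2^\kappa}^*$. The substitutions $x\mapsto ax$ with $a\in\F_p^*$ permute them transitively. Thus $\cX\cong\cM_1$ or $\cX\cong\cM_2$.
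\end{proof}

For the group $PSL(2,p)$ the Riemann--Hurwitz formula alone leaves many possibilities. The following result shows that the wild ramification determines the tame one. A relation of this kind appears in the work of Bouw and Wewers \cite{BW} on the reduction of three-point covers. We give a direct proof in characteristic $p$.

\begin{proposition}\label{tail}
Let $p\geq5$, and let $(\cZ,PSL(2,p))$ be a two-point pair with $\sigma<1$. Put $h=(p-1)\sigma/2$. Then $h$ is an integer,
$$
e=\frac{p+1}{\gcd(p+1,2h)},
$$
and there is a $PSL(2,p)$-equivariant morphism $\cZ\to\PP^1$ of degree $h$.
\end{proposition}

\begin{proof}
Since $m$ divides $(p-1)/2$, the number $h=d(p-1)/(2m)$ is an integer. Choose a coordinate $t$ on the quotient so that the cover is wild over $\infty$ and unramified over $U=\PP^1\setminus\{0,\infty\}$. As $U$ is an affine curve, $H^2(\pi_1(U),\mathbb Z/2)=0$. So the monodromy lifts to a homomorphism $\theta:\pi_1(U)\to SL(2,p)$, which is surjective. We are free to multiply $\theta$ by the character of $\sqrt t$.

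Let $\tilde U\to U$ be the cover defined by $\theta$, and put $R=\K[t,t^{-1}]$. Let $M$ be the $R$-module of pairs $v=(v_1,v_2)$ of regular functions on $\tilde U$ which transform under the Galois group by the natural representation. By \'etale descent $M$ is free of rank $2$, and the determinant of a basis is a unit of $R$. If $v\neq0$, then $v_1,v_2$ are linearly independent over $\F_p$, because the representation is irreducible. Hence
$$
\Delta(v)=v_1v_2^p-v_1^pv_2
$$
is a non-zero element of $R$.

Fix places above $0$ and $\infty$. Let $\ord$ be the order of vanishing at the first and $\deg$ the order of pole at the second, normalized by $\ord t=\deg t=1$. Put $\ord v=\min_i\ord v_i$ and $\deg v=\max_i\deg v_i$. A basis $v,v'$ of the completion of $M$ at $0$ is called {\em orthogonal} if $\ord(av+a'v')=\min(\ord av,\ord a'v')$ for all $a,a'\in\K((t))$. Orthogonality at $\infty$ is defined in the same way. The quantity $\ord\det(v,v')-\ord v-\ord v'$ is the same for all orthogonal bases, since these are bases at which it is minimal. The analogous statement holds at $\infty$.

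{\bf The place $0$.} The inertia group is cyclic of order prime to $p$. So there is an orthogonal basis $t^{x_0}b,\ t^{-x_0}b'$, where $b,b'$ is a basis of $\K^2$ and $x_0\in\mathbb Q$. The index $e$ is the order of $2x_0$ in $\mathbb Q/\mathbb Z$.

{\bf The place $\infty$.} Write the inertia group as $S\rtimes C$. After a change of basis over $\F_p$, a generator $s$ of $S$ acts by $(v_1,v_2)\mapsto(v_1,v_2+v_1)$, and $C$ acts on $v_1$ and $v_2$ by characters $\chi$ and $\chi^{-1}$. Choose $\eta$ in the local field, of least degree subject to $s(\eta)=\eta+1$. Then $\deg\eta=\sigma/p$. Averaging over $C$, we may assume that $C$ acts on $\eta$ by $\chi^{-2}$.

The element $\eta^p-\eta$ is fixed by $S$, has degree $\sigma$, and also transforms by $\chi^{-2}$. So $\chi$ is the character of $t^{-\sigma/2}$ or of $t^{(1-\sigma)/2}$. Twisting $\theta$ if necessary, we assume the former. Then
$$
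u=(0,\ t^{\sigma/2}),\qquad u'=(t^{-\sigma/2},\ t^{-\sigma/2}\eta)
$$
is a basis of the completion at $\infty$, with determinant $-1$. The degrees of $u$ and $u'$ are $\sigma/2$ and $-\sigma/2+\sigma/p$. Their difference lies strictly between $0$ and $1$, so the basis is orthogonal.

{\bf A global basis.} The lattices $\{\ord\geq0\}$ and $\{\deg\leq0\}$ extend $M$ to a vector bundle $\mathcal O(a)\oplus\mathcal O(a')$ on $\PP^1$, with $a\geq a'$. The filtrations by $\ord$ and $\deg$ single out at most one line in each of the fibres at $0$ and $\infty$. A basis of either lattice is orthogonal when its reduction is adapted to that line.

We can choose the splitting of the bundle so that each of these lines is the fibre of a summand. This is clear if $a=a'$. If $a>a'$, the complement of $\mathcal O(a)$ can be moved by a form of degree $a-a'\geq1$, whose values at $0$ and $\infty$ are arbitrary. Hence $M$ has a basis $v,v'$ which is orthogonal at both places.

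After reordering and multiplying by powers of $t$, we have $\deg v=\deg u$ and $\deg v'=\deg u'$. Then $\det(v,v')$ is a unit of degree $0$, so it is constant. Therefore
$$
\ord v=x,\qquad \ord v'=-x,\qquad\text{with } x\equiv\pm x_0\pmod{\mathbb Z}.
$$

{\bf Comparison of the two places.} The coefficient of $u'$ in $v$ has integral degree at most $\sigma(1-1/p)<1$. Hence $\deg v_1\leq-\sigma/2$, while $\deg v_2\leq\sigma/2$. The coefficient of $u'$ in $v'$ has degree $0$. Hence $\deg v_1'=-\sigma/2$ and $\deg v_2'=-\sigma/2+\sigma/p$. It follows that $\deg\Delta(v)\leq h$ and $\deg\Delta(v')=-h$. Every non-zero element of $R$ satisfies $\ord\leq\deg$, so
$$
(p+1)x\leq\ord\Delta(v)\leq h,\qquad -(p+1)x\leq\ord\Delta(v')\leq-h .
$$
Thus $x=h/(p+1)$, which gives the value of $e$. Moreover, all four inequalities are equalities.

In particular $\Delta(v')$ is a monomial in $t$. It is the product of $v_1'$ and the $p$ functions $v_2'-cv_1'$, $c\in\F_p$. So each of these functions is a unit on $\tilde U$ and has order exactly $-x$ at every place above $0$. The equivariant function $\xi=v_2'/v_1'$ on $\cZ$ therefore has poles only in $\Omega$. At the chosen point $P\in\Omega$ it has a pole of order $pm\cdot\sigma/p=d$. By equivariance, its poles form the orbit of $P$ under the normalizer of $S$, which has $(p-1)/(2m)$ points. So $\xi$ has degree $h$.
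\end{proof}

\section{Proof of Theorem \ref{main}}\label{s3}

In Subsections \ref{s3.1} and \ref{s3.2}, the curve $\cX$ satisfies \eqref{range} and $G=\aut(\cX)$ has order greater than $84(g-1)$. We show there that $\cX$ is one of
\begin{equation}\label{list}
y^p-y=x^d\ \ (2\leq d\leq p-1),\qquad y^2=(x^p-x)^{p-1}+1,\qquad \cM_1,\qquad \cM_2 .
\end{equation}
In Subsection \ref{s3.3} we decide which of these curves exceed the bound.

The range \eqref{range} is empty for $p=2$. For $p=3$ it gives $g=2$. In that case the stabilizer of a branch point in the reduced automorphism group is a group of affine maps preserving five points. It contains no non-trivial translation, so it is cyclic of order at most $5$, and $|G|\leq60$. Hence $p\geq5$. By Theorem \ref{orbits} and Lemma \ref{sylow}, a Sylow $p$-subgroup $S$ of $G$ has order $p$ and has a fixed point.

\subsection{Case: $S$ is normal in $G$}\label{s3.1}

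\begin{lemma}\label{normal}
If $S$ is normal in $G$, then $\cX$ is isomorphic to $y^p-y=x^d$ with $2\leq d\leq p-1$.
\end{lemma}

\begin{proof}
The group $\bar G=G/S$ has order prime to $p$. It acts on $\cY=\cX/S$ and permutes the $n\geq1$ branch points of $\cX\to\cY$. With $D$ as in \eqref{RHS} we have $n\leq D/2$.

If $g(\cY)\geq2$, then $|G|\leq84p(g(\cY)-1)\leq84(g-1)$. If $g(\cY)=1$, then $|G|\leq6pn$ while $g-1\geq n(p-1)$. So $\cY$ is rational, $D\geq3$, and
$$
|\bar G|>\frac{42\big((p-1)(D-2)-2\big)}{p}\geq\frac{42(p-3)(D-2)}{p}>5D .
$$
Every branch point thus has a stabilizer of order greater than $10$. Hence $\bar G$ is cyclic or dihedral. In a suitable coordinate, the branch points lie in $\{0,\infty\}$, and $\bar G$ contains a map $x\mapsto\zeta x$ of order $m>2D$.

So $\cX$ has an equation $y^p-y=f(x)$, where $f$ is a Laurent polynomial whose exponents are prime to $p$ and differ by less than $D$. Since $x\mapsto\zeta x$ lifts to $\cX$, we have $f(\zeta x)=\lambda f(x)$ for some $\lambda\in\F_p^*$. The exponents of $f$ are therefore congruent modulo $m$, and $f$ is a monomial. We may take $f=x^d$. Then $g=(p-1)(d-1)/2$, and \eqref{range} gives $2\leq d\leq p-1$.
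\end{proof}

\subsection{Case: $S$ is not normal in $G$}\label{s3.2}

Every wild orbit $\Omega$ now has at least $\nu(G)\geq p+1$ points. In cases (a) and (b) of Theorem \ref{orbits}, the Riemann--Hurwitz formula gives
$$
2g-2\geq|\Omega|\big(d(p-1)-1\big)\geq(p+1)(p-2),
$$
contrary to \eqref{range}. So $(\cX,G)$ is a two-point pair.

Let $H$ be the subgroup generated by the Sylow $p$-subgroups of $G$. The cover $\cX/H\to\cX/G$ is tame with at most two branch points. It is therefore cyclic and totally ramified over them. Hence $(\cX,H)$ is also a two-point pair, with the same $\Omega$, $d$ and $\rho$.

Let $N$ be the largest normal subgroup of $H$ of order prime to $p$, and put
$$
L=H/N,\qquad \cZ=\cX/N,\qquad \nu_0=|N:C_N(S)| .
$$
A minimal normal subgroup of $L$ has order divisible by $p$. It is therefore simple and contains all Sylow $p$-subgroups of $L$. So $L$ is cyclic of order $p$ or non-abelian simple. Also $\nu_0=\nu(NS)\equiv1\pmod p$, and $\nu(H)=\nu(L)\,\nu_0$.

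\begin{lemma}\label{star}
If $\sigma\geq1$ and $e\geq2$ for the pair $(\cX,H)$, then $p\geq19$.
\end{lemma}

\begin{proof}
By \eqref{rho}, $\rho\geq d(p-2)/2-1\geq d(p-4)/2$. On the other hand, $42\rho|\Omega|<|G|\leq pd(p-1)|\Omega|$. Hence $21(p-4)<p(p-1)$, which fails for $5\leq p\leq17$.
\end{proof}

\begin{lemma}\label{whichL}
If $L$ is non-abelian, then $L\cong PSL(2,p)$, or $p=7$ and $L\cong PSL(2,8)$.
\end{lemma}

\begin{proof}
Suppose that $L\not\cong PSL(2,p)$. By Dickson's classification of the finite subgroups of $PGL(2,\K)$, the curve $\cZ$ is not rational. It is not elliptic either, as $L$ is not solvable. So $\cZ$ satisfies \eqref{range}, and Lemma \ref{num} applies to $(\cZ,L)$. In this proof $d,m,r,e,w,\rho$ refer to that pair. With $\nu=\nu(L)$ we have
\begin{equation}\label{test}
\rho\,\nu\leq p^2-p-4,
\end{equation}
and $r$ divides $|N_L(S):C_L(S)|$.

Let $p=5$. Since $|L|\leq2240$, the group $L$ is $A_6$ or $PSL(2,11)$. Then $\nu\geq36$ and $m\leq2$, so $w$ is even. The case $(d,w)=(2,2)$ would give $4e=3m$, which is impossible. Hence $\rho\geq\min(\rho(1,4),\rho(3,2))=1/2$, contrary to \eqref{test}.

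Let $p\geq7$. Then $L$ is one of the groups in Lemma \ref{simple}. By Lemma \ref{num}(3) we have $\nu<3p^2$. More precisely, $\nu\leq114,\,196,\,253,\,473$ for $p=7,\,11,\,13,\,19$ respectively.

{\bf $L=A_7$, $Sz(8)$ or $J_1$.} The condition $|L|<3p^4$ gives $p=7,13,19$ respectively. Then $\nu=120,\,560,\,1540$, which is too large.

{\bf $L=PSL(3,q)$ or $PSU(3,q)$, with $q\geq3$.} Put $\epsilon=1$ or $\epsilon=-1$ accordingly. The condition $|L|<3p^4$ excludes $p\leq q+1$, so $p\mid q^2+\epsilon q+1$. Then $r\leq3$ and $\nu=q^3(q^2-1)(q-\epsilon)/3$. This exceeds $3p^2$ unless $L=PSL(3,3)$ and $p=13$. In that case $\rho\nu\geq\frac54\cdot144>152$, contrary to \eqref{test}.

{\bf $L=M_{11}$.} Here $p=11$, $\nu=144$ and $m\mid5$. So $w$ is even, and \eqref{test} forces $(d,w)=(2,2)$. Then $m=5$ and $e=3$. Consider the cover of degree $12$ given by the quotient of $\cZ$ by a subgroup $PSL(2,11)$. In the corresponding permutation action, the wild inertia group has orbits of lengths $1$ and $11$, and an element of order $3$ has three fixed points \cite{Atlas}. By \eqref{subdiff} the different has degree $14+6$. The genus $g'$ of the quotient then satisfies $2g'-2=-24+20$, which is absurd.

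{\bf $L=PSL(2,q)$, with $p\nmid q$.} Here $q\equiv\pm1\pmod p$, $r\leq2$ and $\nu\geq q(q-1)/2$. If $p\geq13$, then
$$
\rho\nu\geq\frac{(p-6)(p-1)(p-2)}{6}>p^2-p-4 .
$$
If $p=11$, then $q\geq23$ and $\nu\geq253$. So $p=7$, and $\nu\leq114$ leaves $q=8$ and $q=13$.

Let $q=13$, so that $\nu=78$. Since $3\mid w$, condition \eqref{test} forces $(d,w)=(1,3)$ and $\rho=1/3$. Thus $2g(\cZ)-2\geq26$. As $2g-2\leq38$, we get $N=1$. Because $d=1$, a complement to $S$ in a wild stabilizer of $G$ acts faithfully on $S$. It acts through $\aut(L)=PGL(2,13)$, so its order is at most $2$. Hence $|G|\leq14|\Omega|=84(g-1)$, a contradiction.
\end{proof}

\begin{lemma}\label{noncentral}
We have $\nu_0\in\{1,p+1\}$. If $\cX$ is not isomorphic to $\cM_1$ or $\cM_2$, then $L\cong PSL(2,p)$ and $|N|\leq2$.
\end{lemma}

\begin{proof}
Here the invariants refer to $(\cX,H)$. Suppose that $\nu_0\geq2p+1$.

If $L\cong PSL(2,p)$, then $r\mid(p-1)/2$ and $\nu(L)=p+1$. Lemma \ref{num}(2) gives $2g-2\geq(p-3)(2p+1)$, contrary to \eqref{range}. If $p=7$ and $L\cong PSL(2,8)$, then $36\nu_0\leq114$, so that in fact $\nu_0=1$.

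If $|L|=p$, then $r=1$, so $\sigma$ is an integer and $\rho=m(\sigma(p-1)-p/e)-1$. This is at least $p-3$ unless $d=m=1$. Since $(p-3)(2p+1)$ is too large, we have $d=m=1$. Then $|\Omega|=|N|$, $e\geq2$ and $\rho=p-2-p/e$. By Lemma \ref{star}, $p\geq19$.

For $e\geq3$ we would get $2g-2\geq(2p+1)(2p/3-2)>p^2-p-4$. So $e=2$, and $|N|$ is even. Moreover
$$
|N|\leq\frac{2(p^2-p-4)}{p-4}<3p+1 .
$$
As $\nu_0$ divides $|N|$, this forces $|N|=\nu_0=2p+1$, which is odd. This proves the first assertion.

If $\nu_0=p+1$, then Lemma \ref{mersenne} shows that $\cX$ is $\cM_1$ or $\cM_2$. Let $\nu_0=1$. Then $L$ is non-abelian, since $\nu(H)>1$. If $p=7$ and $L\cong PSL(2,8)$, we apply Lemma \ref{mersenne} to the preimage of an $S$-invariant Sylow $2$-subgroup of $L$, with the same conclusion. In the remaining case $L\cong PSL(2,p)$. All Sylow $p$-subgroups centralize $N$, so $H$ is a perfect central extension of $L$. Hence $|N|\leq2$.
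\end{proof}

\begin{lemma}\label{central}
If $L\cong PSL(2,p)$ and $|N|\leq2$, then $\cX$ is isomorphic to $y^p-y=x^d$ with $d\mid p+1$ and $2\leq d<p$, or to $y^2=(x^p-x)^{p-1}+1$.
\end{lemma}

\begin{proof}
The invariants now refer to $(\cZ,L)$. The group $S$ has $n=(p-1)/(2m)$ fixed points on $\cZ$. With $h=nd=(p-1)\sigma/2$, formula \eqref{rho} becomes
\begin{equation}\label{gZ}
2g(\cZ)-2=(p+1)B,\qquad B=(p-1)\Big(h-\frac{p}{2e}\Big)-n .
\end{equation}
Since $0\leq g(\cZ)\leq g$, we have $-1<B<p-2$. We claim that
\begin{equation}\label{j}
e\ \Big|\ \frac{p+1}{2}\qquad\text{and}\qquad h=j\,\frac{p+1}{2e}\quad\text{for an integer } j\geq1 .
\end{equation}

If $e=1$, the bounds on $B$ and $1\leq n\leq(p-1)/2$ give $h=(p+1)/2$. So \eqref{j} holds with $j=1$. If $e\geq2$ and $\sigma\geq1$, then $B\geq(p-1)(p-4)/4$, which forces $p\leq7$. This contradicts Lemma \ref{star}. If $e\geq2$ and $\sigma<1$, then \eqref{j} follows from Proposition \ref{tail}.

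{\bf Assume that $j\geq2$.} Then $\sigma<1$. Using $n\leq h$ in \eqref{gZ}, we get
$$
2g(\cZ)-2\geq\frac{p+1}{2e}\big((j-1)p(p-1)-2j\big)\geq p^2-p-4 .
$$
By \eqref{range} equality holds throughout. So $\cX=\cZ$, $j=2$, $e=(p+1)/2$ and $h=2$. By Proposition \ref{tail}, $\cX$ is an equivariant double cover of $\PP^1$, and it has $p^2-p$ branch points.

The orbits of $PSL(2,p)$ on $\PP^1$ are $\PP^1(\F_p)$, $\F_{p^2}\setminus\F_p$ and regular orbits. Hence the branch locus is $\F_{p^2}\setminus\F_p$, and $\cX$ is the curve
$$
y^2=\frac{x^{p^2}-x}{x^p-x}=(x^p-x)^{p-1}+1 .
$$

{\bf Assume that $j=1$.} Then $n$ divides both $(p+1)/2$ and $(p-1)/2$. So $n=1$ and $d=h$. Now \eqref{gZ} gives $g(\cZ)=(p-1)(d-1)/2$, and $\cZ/S$ is rational by \eqref{RHS}. The wild orbit of $L$ has $p+1$ points and consists of two $S$-orbits.

Suppose that $\cX\to\cZ$ is a double cover branched at a point outside this orbit. The orbit of that point has at least $|L|/e\geq p(p-1)$ elements, so
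$$
2g-2\geq2(2g(\cZ)-2)+p(p-1)\geq p^2-p-4 .
$$
Again equality holds. So $\cZ$ is rational, there are exactly $p^2-p$ branch points, and $\cX$ is the same hyperelliptic curve as before.

Otherwise $\cX/S\to\cZ/S$ is either an isomorphism or a double cover branched exactly at the two points below the wild orbit. In both cases $\cX/S$ is rational and $S$ has a single fixed point on $\cX$. Thus $\cX$ has an equation $y^p-y=f(x)$, with $f$ a polynomial of degree prime to $p$. As $S$ is not normal, $G$ does not fix the point at infinity. Theorem \ref{AS} and \eqref{range} complete the proof.
\end{proof}

By Lemmas \ref{normal}, \ref{noncentral} and \ref{central}, the curve $\cX$ appears in \eqref{list}.

\subsection{The curves which exceed the bound}\label{s3.3}

For $p\geq5$ all the curves in \eqref{list} satisfy \eqref{range}.

{\bf The curves $y^p-y=x^d$.} Here $84(g-1)=42(p-1)(d-1)-84$. If $d\mid p+1$, the automorphism group has order $dp(p^2-1)$, which is larger. If $d\nmid p+1$, the group fixes the point at infinity by Theorem \ref{AS}. By Lemma \ref{sylow} its order is $pm$ with $m\mid d(p-1)$. The maps $(x,y)\mapsto(\zeta x,\zeta^dy)$ with $\zeta^{d(p-1)}=1$ show that $m=d(p-1)$. This gives part (1) of the theorem.

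{\bf The hyperelliptic curve.} Its reduced automorphism group contains $PGL(2,p)$. By Lemma \ref{sylow} and Dickson's classification it equals $PGL(2,p)$. So the curve exceeds the bound exactly when $2p(p^2-1)>42(p^2-p-4)$, that is, when $p\geq23$. This gives part (2).

{\bf The curves $\cM_i$ for $p\geq31$.} The maps $x\mapsto x+1$ and $x\mapsto2x$ preserve the space of vectors $(\operatorname{Tr}(\beta\alpha^k))_{k\in\F_p}$, so they lift to $\cM_i$. Hence
\begin{equation}\label{lower}
|\aut(\cM_i)|\geq i\,\kappa\,p(p+1),\qquad i=1,2 .
\end{equation}
The right side exceeds $84(g-1)$ exactly when $\kappa p>21(p-4)$ for $i=1$, and when $\kappa p>21(p-3)$ for $i=2$. Both inequalities fail for $5\leq\kappa\leq19$ and hold for $\kappa\geq31$. There is no Mersenne exponent in between. It remains to show that equality holds in \eqref{lower} whenever $\cM_i$ exceeds the bound.

In that case we can use the notation and results of Subsection \ref{s3.2}. Let $V\rtimes S$ be the subgroup with $|V|=p+1$ described in the proof of Lemma \ref{mersenne}. The group $S$ has exactly one fixed point $P$, and $d=i$ there. By Lemma \ref{whichL}, $L$ is cyclic or $PSL(2,p)$. Neither contains $V\rtimes S$, so $V\leq N$. Lemma \ref{noncentral} gives $\nu_0=p+1$. The group $C_N(S)$ fixes $P$ and centralizes $S$, so its order divides $d$. Thus $N=V\,C_N(S)$ is a $2$-group of order at most $2^{\kappa+1}$.

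Suppose that $L\cong PSL(2,p)$. A generator of $S$ acts non-trivially on $N/\Phi(N)$ and is conjugate to $(p-1)/2$ of its powers. So it has at least $(p-1)/2>\kappa+1$ distinct eigenvalues, which is impossible.

Hence $|L|=p$. Then $N=[N,S]=V$ is normal in $G$, and $|\Omega|=p+1$. An element of $G_P$ raises a generator of $S$ to a power which has the same eigenvalues on $V$. The exponent is thus a power of $2$ modulo $p$. So $r\mid\kappa$ for the pair $(\cX,G)$, and $|G|\leq pd\kappa(p+1)$, as required.

{\bf The curves $\cM_i$ for $p=7$.} The cover $\cM_2\to\PP^1$ has degree $16$. By Kummer theory it corresponds to the extended Hamming code on $\PP^1(\F_7)$, which is invariant under $PSL(2,7)$. Hence $|\aut(\cM_2)|\geq16\cdot168>84\cdot16$.

For $\cM_1$ we use the fact that $Y^9-XY^7+1$ has Galois group $PSL(2,8)$ over $\K(X)$ in characteristic $7$; see \cite{Ab}. Put $s=Y^9$ and $t=X^9=(s+1)^9/s^7$. The Galois group $\Gamma\leq S_9$ of the normal closure of $\K(s)/\K(t)$ contains $PSL(2,8)$ as a normal subgroup. So $\Gamma$ is $PSL(2,8)$ or $P\Gamma L(2,8)$.

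The function $t$ is ramified only at $s=-1,\infty,0$, with indices $9,2,7$ and different exponents $8,1,7$. By \eqref{subdiff}, $\sigma=1/6$. Hence $\Gamma=P\Gamma L(2,8)$, of order $1512$, and $(d,m,e)=(1,6,9)$. By \eqref{rho} the normal closure has genus $7$. As $\Gamma$ contains the Frobenius group of order $56$, Lemma \ref{mersenne} shows that this curve is $\cM_1$. Since $1512>84\cdot6$, it exceeds the bound.

This gives part (3) and completes the proof of Theorem \ref{main}. \qed

\section{On the hypothesis concerning the genus}\label{s4}

Theorem \ref{main} gives finitely many curves in each characteristic. This finiteness fails for the first genus outside \eqref{range}. The examples below belong to a family studied by van der Geer and van der Vlugt \cite{GV}.

\begin{proposition}\label{sharp}
For $p\geq23$, infinitely many pairwise non-isomorphic curves of genus $g=p(p-1)/2$ have more than $84(g-1)$ automorphisms.
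\end{proposition}

\begin{proof}
For $a\in\K$ let $\cX_a$ be the curve $y^p-y=x^{p+1}+ax^2$, of genus $p(p-1)/2$. Let $b$ be one of the $p^2$ roots of $b^{p^2}+2a^pb^p+b=0$, and let $c^p=b$. The substitution $x\mapsto x+b$ changes the right side by $(cx)^p-cx$ plus a constant, so it lifts to $\cX_a$. So does $x\mapsto-x$. Hence $|\aut(\cX_a)|\geq2p^3>42p(p-1)$.

Suppose that $\cX_a\cong\cX_{a'}$. The points fixed by automorphisms of order $p$ form a single orbit. This follows from Theorem \ref{AS}, and is well known for the Hermitian curve. So we may assume that the isomorphism preserves the point at infinity. The Weierstrass semigroup there is $\langle p,p+1\rangle$, so the isomorphism sends $x$ to $\mu x+\mu'$ with $\mu\neq0$. Comparing the two Artin--Schreier equations gives $\mu^{p+1}\in\F_p^*$ and $a\mu^2=a'\mu^{p+1}$. Each isomorphism class therefore contains $\cX_a$ for only finitely many $a$.
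\end{proof}

\begin{question}
Which curves of genus exactly $p(p-1)/2$ exceed the Hurwitz bound? In this genus Lemma \ref{sylow} fails, and the estimate that excludes case (a) of Theorem \ref{orbits} no longer gives a contradiction.
\end{question}

\end{document}
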